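\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mf}{\mathfrak}
\newcommand{\mc}{\mathcal}
\newcommand{\mr}{\mathrm}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\enuma}[1]{\begin{enumerate}[\textup{(}a\textup{)}] #1 \end{enumerate}}

\begin{document}

\title{On socles of standard modules}
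\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized injectivity theorem says that the generic irreducible subquotient of a standard
representation of a quasi-split $p$-adic group lies in the socle. We determine when it is the
entire socle, that is, when the standard representation embeds in the space of Whittaker functions.
For all quasi-split groups without factors of type $E$ or $F$, the answer is an explicit condition
on the Langlands data. For the other groups we obtain a cohomological criterion.

For every quasi-split group and every generic cuspidal support, we also give geometric formulas
for the socles of all standard representations and for the homomorphisms between them.
Examples show that such a socle need not lie in a single L-packet.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Fix a non-archimedean local field $F$, a connected quasi-split reductive $F$-group $\mc G$ and a
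Whittaker datum $(\mc U (F),\xi)$. Let
\[
\pi_{st} = I_{\mc P (F)}^{\mc G (F)} (\tau \otimes \chi)
\]
be a standard representation, so $\tau$ is irreducible and tempered and $\chi$ is a positive
character, strictly dominant for $\mc P$. When $\tau$ is generic, exactly one composition factor
$\pi_\gen$ of $\pi_{st}$ is generic. Casselman and Shahidi \cite{CaSh} considered two properties
that $\pi_{st}$ may have:
\begin{itemize}
\item \emph{generalized injectivity}: $\pi_\gen$ is contained in the socle $\soc (\pi_{st})$;
\item \emph{injectivity}: $\pi_\gen$ equals $\soc (\pi_{st})$. Equivalently, the Whittaker map
$\pi_{st} \to \mr{Ind}_{\mc U (F)}^{\mc G (F)} (\xi)$ is injective.
\end{itemize}
They conjectured that the first property always holds. After work of Hanzer \cite{Han}, Dijols
\cite{Dij} and Opdam--Solleveld \cite{OpSo}, this was proven by Solleveld \cite[Theorem 6.9]{Sol2}.

The second property holds for $GL_n (F)$ by Jacquet--Shalika \cite{JaSh}, and for supercuspidal
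$\tau$ by \cite{CaSh}. It fails in general, as was noticed by Tadi\'c. Indeed, the construction of
discrete series in \cite{MoTa} uses standard representations with two irreducible
subrepresentations. For classical groups, Mui\'c \cite{Mui} decided which standard representations
are reducible. Recently Ciubotaru \cite{Ciu} computed the Jantzen layers of standard modules of
graded Hecke algebras. The last layer lies in the socle, but it can be smaller than the socle.

In this paper we find the exact range of validity of injectivity, and we describe the socle also
when injectivity fails.\\

\textbf{The injectivity problem}\\
We do not assume a local Langlands correspondence. Instead we use the reduction to graded Hecke
algebras from \cite[\S 6]{Sol2}. To a generic cuspidal support it attaches a complex reductive
group $G$, possibly disconnected, and a semisimple element $\sigma \in \mf g = \mr{Lie}(G)$ with
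real eigenvalues. Let $\mf g_j$ be the $j$-eigenspace of $\mr{ad}(\sigma)$, and put
\[
V = \mf g_1, \qquad C = Z_G (\sigma), \qquad C_y = Z_C (y), \qquad A_y = \pi_0 (C_y) \quad (y \in V).
\]
The standard representations with this cuspidal support correspond to modules $E_{y,\rho}$ with
irreducible quotients $M_{y,\rho}$, where $y \in V$ and $\rho \in \Irr (A_y)$. The generic standard
modules are the $E_{y,\triv}$. Let $\mf g'$ be the reductive subalgebra generated by
$\mf g_{-1}, \mf g_0$ and $\mf g_1$.

For $\mf{sp}(U)$ and $\mf{so}(U)$ we need some terminology. The space $U$ is a direct sum of Jordan
blocks of $y$ that are stable under $\sigma$. A block on which $\sigma$ has eigenvalues
$p,p+1,\ldots,q$ is called a \emph{segment} $[p,q]$. It is \emph{self-dual} if $p + q = 0$.
Put $\Z_U = \Z$ if $U$ is orthogonal and $\Z_U = \frac12 + \Z$ if $U$ is symplectic. An \emph{arc}
is a segment $[-a,b]$ with $a,b \in \Z_U$ and $0 \leq a < b$. Its \emph{range} is the set
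$\{a,a+1,\ldots,b\}$. Consider the conditions:
\begin{itemize}
\item[(I)] The range of every arc of $y$ contains a number $c$ such that $[-c,c]$ is a segment of $y$.
\item[(II)] $U$ is orthogonal, $y$ has no segment $[-c,c]$ with $c \in \Z$, and the ranges of the
arcs of $y$ have a common point.
\end{itemize}

\begin{thmintro}\label{thm:A} \textup{(see Sections \ref{sec:generic}--\ref{sec:padic})}\\
Let $\pi_{st}$ be a generic standard representation of $\mc G (F)$, with data $(G,\sigma,y)$.
Suppose that $\mf g'$ has no simple factor of type $E$ or $F$, which is automatic if $\mc G$ has
none. Then $\soc (\pi_{st}) = \pi_\gen$ if and only if the orbit $\Ad (C) y$ is connected and
\enuma{
\item in every simple factor of $\mf g'$ of type $B$, $C$ or $D$, \textup{(I)} or \textup{(II)} holds;
\item in every factor of type $G_2$ whose degree one part is the space of binary cubics, the
component of $y$ is not a cubic with exactly two distinct roots.
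}
\end{thmintro}

Let us make this concrete for two families of groups. For a unitary supercuspidal representation
$\eta$ of a general linear group, let $\delta (\eta;p,q)$ be the essentially square-integrable
representation with cuspidal support $\eta |\det|^p, \ldots, \eta |\det|^q$. We identify $\eta$
with its L-parameter, and $S_d$ is the $d$-dimensional irreducible representation of $SL_2 (\C)$.

\begin{corintro}\label{cor:B}
Let $\mr{char}(F) = 0$ and let $\mc G$ be $Sp_{2n}$ or split $SO_{2n+1}$. Let
\[
\pi_{st} = \delta (\eta_1;p_1,q_1) \times \cdots \times \delta (\eta_k;p_k,q_k) \rtimes \tau,
\qquad p_1 + q_1 \geq \cdots \geq p_k + q_k > 0,
\]
where $\tau$ is generic and tempered, with L-parameter $\phi_\tau$. The socle of $\pi_{st}$ is
irreducible if and only if the following holds. Whenever $-2 p_i \in \Z_{\geq 0}$ and
$\eta_i \otimes S_{1 - 2p_i}$ is self-dual of the same type as $\mc G^\vee$, the parameter $\phi_\tau$
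contains $\eta_i \otimes S_{2c+1}$ for some $c \in \{-p_i, -p_i + 1, \ldots, q_i\}$.
\end{corintro}

In all types, injectivity is equivalent to the surjectivity of certain restriction maps from the
cohomology of flag varieties (Proposition \ref{prop:crit}). For $F_4, E_6, E_7$ and $E_8$ this leaves
a finite list of pairs $(\sigma,y)$, independent of $F$ and $\mc G$, which we have not worked out.
In all other types the criterion turns out to be decided in degree zero. We do not know whether
that is so in types $E$ and $F$.\\

\textbf{The socle in general}\\
Let $S_y \subset V$ be a transversal slice to the $C$-orbit of $y$, as in Section \ref{sec:setup}, and put
\[
Y_{x,y} = \{ g \in C : \Ad (g) x \in S_y \} \qquad (x \in V).
\]
This is a smooth variety. The group $A_x \times A_y$ acts on the pure part
$PH^* (Y_{x,y}) = \bigoplus_k W_k H^k (Y_{x,y})$ of its cohomology.

\begin{thmintro}\label{thm:C} \textup{(see Theorem \ref{thm:hom})}\\
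Let $\mc G$ be any quasi-split group and fix a generic cuspidal support.
\enuma{
\item The dimension of $\Hom (E_{x,\rho'}, E_{y,\rho})$ is the multiplicity of $\rho' \otimes \rho^\vee$
in $PH^* (Y_{x,y})$. For $x$ in the open orbit, this is the multiplicity of $M_{x,\rho'}$ in
$\soc (E_{y,\rho})$.
\item For arbitrary $x$, the multiplicity of $M_{x,\rho'}$ in $\soc (E_{y,\rho})$ is that of
$\IC (x,\rho'^\vee) \otimes \rho$ in a perverse sheaf $Q_y$, which is defined in \eqref{eq:Q} by
compactifying the action map $C \times S_y \to V$.
}
\end{thmintro}

For $x$ in the open orbit $Y_{x,y}$ is nonempty, and the invariant class in $H^0 (Y_{x,y})$ gives back
the generalized injectivity theorem. Part (a) extends that theorem to open parameters with any
enhancement. In Section \ref{sec:ex} we use it to exhibit a generic standard representation with an
irreducible subrepresentation outside the L-packet of $\pi_\gen$. We also find an embedding of a
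discrete series representation that comes from $H^2 (Y_{x,y})$.\\

\textbf{Methods}\\
We work with Lusztig's realization \cite{Lus1} of standard modules as costalks, in the form of
\cite{Sol1,Sol2}. The idea of obtaining homomorphisms from generization maps between stalks is from
\cite[\S 2]{Sol2}. Our proof of Theorem \ref{thm:C} uses purity to construct a projective
presentation of the dual of a standard module. This is in the spirit of Kato's work \cite{Kat}.

The link between generic modules and restriction from the flag variety goes back to Reeder
\cite{Ree}. For ungraded Springer fibres of classical type, the surjectivity of that map was studied
by Hoang \cite{Hoa}. To prove surjectivity in our setting, we deform the segments of $y$ to nearby
points of $V$, one at a time. Every arc imposes one quadratic equation. A self-dual segment in its
range allows us to solve that equation on a smooth conic bundle, from which cohomology classes can
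be pushed down.

\section{Geometric realization of standard modules}
\label{sec:setup}

Let $G = G^\circ \rtimes \Gamma$ be a complex reductive group, where the finite group $\Gamma$ preserves
a pinning of $G^\circ$ and acts faithfully on its maximal torus. Let $B$ be the Borel subgroup of
$G^\circ$ from the pinning. Let $\mathbb H$ be the extended graded Hecke algebra with equal parameters
attached to $G$ and the trivial cuspidal datum \cite[\S 1]{Sol2}, with $\mathbf r$ specialized to a
positive number. We fix a real central character. We twist all geometric modules by the sign
automorphism, so that they are standard in the sense of Langlands \cite[Proposition 3.8]{Sol2}.
We also rescale the semisimple parameter $\sigma$ so that the nilpotent parameters lie in
$V = \mf g_1$.

The group $C = Z_G (\sigma)$ has finitely many orbits on $V$. Following \cite[Theorem B]{Sol1} we omit
the extra factor $\C^\times$ used in \cite{Sol2}. Sheaves have complex coefficients. The simple
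perverse sheaves in $\mc D^b_C (V)$ are the $\IC (y,\rho)$ with $y \in V$ and $\rho \in \Irr (A_y)$.

By a \emph{test variety} we mean a smooth $C$-variety $X$ with an equivariant projective morphism
to $V$. We write $X_S$ for the preimage of $S \subset V$, and $K_X$ for the direct image of the constant
sheaf. We shift degrees on each component of $X$ so that $K_X$ is Verdier self-dual. By the
decomposition theorem \cite{BeLu}, $K_X$ is a semisimple complex. Every $\IC (y,\rho)$ is, up to a
shift, a summand of some $K_X$: take an equivariant resolution of a completion of
$C / C_y^\circ \to V$. The most important test variety is
\[
\dot V = \{ (x,gB) \in V \times G/B : \Ad (g^{-1}) \sigma, \Ad (g^{-1}) x \in \mr{Lie}(B) \} .
\]
Let $i_y : \{y\} \to V$ be the inclusion and put
\begin{align*}
K & = K_{\dot V}, & E_{y,\rho} & = \Hom_{A_y} \big( \rho, H^* (i_y^! K) \big), \\
\mc A & = \End^*_{\mc D^b_C (V)} (K), &
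M_{y,\rho} & = \Hom \big( \IC (y,\rho), \textstyle\bigoplus_i {}^p\! H^i K \big).
\end{align*}
We call $(y,\rho)$ \emph{relevant} if $M_{y,\rho} \neq 0$, which is equivalent to $E_{y,\rho} \neq 0$.
We will use the following known results.

\begin{thm}\label{thm:known}
\enuma{
\item For relevant $(y,\rho)$, the $E_{y,\rho}$ and the $M_{y,\rho}$ are the standard and the irreducible
$\mathbb H$-modules with our central character. Their submodules and their homomorphisms are the same
over $\mathbb H$ as over $\mc A$.
\item If $x$ lies in the open orbit, then $E_{x,\rho} = M_{x,\rho}$. The module
$M_\gen := M_{x,\triv}$, which belongs to the constant sheaf $\C_V$, is the only generic irreducible
module with our central character.
\item If $(y,\rho)$ is not relevant, there are no nonzero morphisms of any degree between
$\IC (y,\rho)$ and $K$.
}
\end{thm}

For (a) see \cite[\S 8, \S 10]{Lus1} and \cite[Theorem 1.3, \S 2]{Sol2}, and for (b) see
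\cite[Lemma 3.2, Theorem 4.4.b]{Sol2}. For connected $G$, part (c) is the block decomposition from
\cite{Lus2}, see \cite[Theorem 0.6, \S 1.5]{LuYu}. The general case follows from it, because $K$ is
induced from $C^\circ$ and every simple perverse sheaf is a summand of the induction of any simple
summand of its restriction to $C^\circ$.

Verdier duality gives an anti-automorphism of $\mc A$, and hence a duality on finite dimensional
modules. It satisfies
\begin{equation}\label{eq:dual}
M_{y,\rho}^* \cong M_{y,\rho^\vee}, \qquad
E_{y,\rho}^* \cong \Hom_{A_y} \big( \rho^\vee, H^* (i_y^* K) \big) .
\end{equation}

A \emph{slice} at $y$ is an affine subspace $S \subset V$ through $y$ which is
\begin{itemize}
\item complementary to the tangent space $[\mf g_0,y]$ of the orbit;
\item stable under a cocharacter of $C_y$ that contracts it to $y$;
\item stable under a finite subgroup $\Phi \subset C_y$ that surjects onto $A_y$.
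\end{itemize}
Slices exist. Take an $\mf{sl}_2$-triple $(y,h,f)$ with $h \in \mf g_0$ and $f \in \mf g_{-1}$, and put
$S = y + (V \cap \ker \mr{ad} f)$. The centralizer of the triple in $C$ stabilizes $S$ and is a Levi
factor of $C_y$, so it contains a suitable $\Phi$. Its Lie algebra contains $\sigma - h/2$, which has
positive eigenvalues on $S - y$. A rational approximation of $\sigma - h/2$ provides the cocharacter.

For any slice, the action map $C \times S \to V$ is smooth at $(1,y)$, and $y$ is isolated in
$S \cap \Ad (C) y$. By the contraction, the map is smooth everywhere and $S \cap \Ad (C) y = \{y\}$.
The contraction principle also gives
\begin{equation}\label{eq:contr}
H^* (S, K') \cong H^* (i_y^* K') \qquad \text{for all } K' \in \mc D^b_C (V).
\end{equation}

We need some facts about weights \cite[\S 8.2, \S 9.1]{Del}. The Borel--Moore homology group
$H_k^{BM}(X)$ of a variety has weights $\geq -k$. Let $P_k (X)$ be its part of weight $-k$.
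For smooth $X$, Poincar\'e duality identifies $P_* (X)$ with $PH^* (X) = \bigoplus_k W_k H^k (X)$.
We call cohomology \emph{pure} if $H^k$ has weight $k$ for all $k$, and similarly for homology.
Proper surjections induce surjections on $P_*$. Therefore, if $X' \to X$ is proper and $X^\circ$ is the
complement of its image, the localization sequence gives an exact sequence
\begin{equation}\label{eq:exact}
P_* (X') \to P_* (X) \to P_* (X^\circ) \to 0 .
\end{equation}
In particular $PH^{>0}$ vanishes on open subsets of affine spaces. All this applies to equivariant
(co)homology as well, through finite dimensional approximations of classifying spaces.

\begin{lem}\label{lem:pure}
Let $X,X'$ be test varieties, let $y \in V$ and let $L \subset C_y$ be a closed subgroup.
\enuma{
\item $H^* (X_y)$ and $H_L^* (X_y)$ are pure, and $H_L^* (X_y) \to H^* (X_y)^L$ is surjective.
\item $H_*^{BM,C} (X \times_V X')$ is pure.
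}
\end{lem}
\begin{proof}
(a) For a slice $S$ at $y$, the variety $X_S$ is smooth because $C \times X_S \to X$ is smooth. By
\eqref{eq:contr} it has the same cohomology as the projective variety $X_y$, so that cohomology is
pure. Since $H^*_{L^\circ}(\mr{pt})$ is pure, the spectral sequence
$H^*_{L^\circ}(\mr{pt}) \otimes H^* (X_y) \Rightarrow H^*_{L^\circ}(X_y)$ degenerates. Now take
invariants under $\pi_0 (L)$.\\
(b) The part of $X \times_V X'$ over the orbit of $y$ has equivariant homology
$H_*^{BM,C_y}(X_y \times X'_y)$, which is pure by the argument for (a). Use the localization sequences
for the finitely many orbits.
\end{proof}

\section{Homomorphisms and socles}
\label{sec:hom}

Let $\mc S$ be the category of semisimple complexes in $\mc D^b_C (V)$, with morphism spaces $\Hom^*$.
We consider linear functors from $\mc S$ to vector spaces, for instance
\[
F_y (K') = H^* (i_y^* K'), \qquad F_{y,\rho} = \Hom_{A_y}(\rho, F_y).
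\]
Fix $y$ and a slice $S = S_y$, with its group $\Phi$. Put $\Sigma = C \times S$ and let
$\alpha : \Sigma \to V$ be the action map. The group $C \times \Phi$ acts on $\Sigma$ by
$(c,\varphi) (g,s) = (c g \varphi^{-1}, \Ad (\varphi) s)$, and $\alpha$ is $\Phi$-invariant. Via
$g \mapsto g^{-1}$, the fibre $\alpha^{-1}(x)$ is the variety $Y_{x,y}$ from the introduction. Thus
$C_x \times \Phi$ acts on $Y_{x,y}$.

By equivariant completion and resolution of singularities, $\Sigma$ embeds
$(C \times \Phi)$-equivariantly over $V$ as a dense open subset of a test variety $\overline \Sigma$.
Let $\Theta$ be an equivariant resolution of $\overline \Sigma \setminus \Sigma$. There are
$\Phi$-equivariant morphisms of suitable degrees
\[
\alpha_! \C_\Sigma \to K_{\overline \Sigma} \to K_\Theta .
\]
We define a semisimple perverse sheaf with an action of $\Phi$ by
\begin{equation}\label{eq:Q}
Q_y = \ker \Big( \bigoplus\nolimits_i {}^p\! H^i K_{\overline \Sigma} \to
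\bigoplus\nolimits_i {}^p\! H^i K_\Theta \Big) .
\end{equation}

\begin{prop}\label{prop:pres}
\enuma{
\item There is a $\Phi$-equivariant exact sequence of functors
\[
\Hom^* (K_\Theta, -) \to \Hom^* (K_{\overline \Sigma}, -) \to F_y \to 0 .
\]
\item For every $x \in V$, the space $\Hom (F_y,F_x)$ of natural transformations is dual to
$PH^* (Y_{x,y})$, as a representation of $A_x \times \Phi$.
\item $\End (F_{y,\rho}) = \C$ for every $\rho \in \Irr (A_y)$.
}
\end{prop}
\begin{proof}
(a) As $\alpha$ is smooth, adjunction and \eqref{eq:contr} give natural isomorphisms (up to shifts)
\[
\Hom^* (\alpha_! \C_\Sigma, K') \cong H_C^* (\Sigma, \alpha^! K') \cong H^* (S,K') \cong F_y (K') .
\]
This defines the sequence. It suffices to check exactness for $K' = K_X$, with $X$ a test variety.
By base change, as in \cite[\S 8.6]{ChGi}, the sequence then becomes
\[
H_*^{BM,C}(\Theta \times_V X) \to H_*^{BM,C}(\overline \Sigma \times_V X) \to
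H_*^{BM,C}(\Sigma \times_V X) \to 0 ,
\]
with proper pushforward and open restriction as maps. The third term is $H_*^{BM}(X_S)$, which is
Poincar\'e dual to $H^* (X_S) \cong H^* (X_y)$. By Lemma \ref{lem:pure} all three terms are pure, so the
sequence is exact by \eqref{eq:exact}.\\
(b) By (a) and the Yoneda lemma, for any linear functor $F'$ we have
\begin{equation}\label{eq:yoneda}
\Hom (F_y, F') = \ker \big( F' (K_{\overline \Sigma}) \to F' (K_\Theta) \big) .
\end{equation}
For $F' = F_x$ this is the kernel of $H^* (\overline \Sigma_x) \to H^* (\Theta_x)$. Its dual is the
cokernel of $H_* (\Theta_x) \to H_* (\overline \Sigma_x)$. Both homology groups are pure, so by
\eqref{eq:exact} the cokernel is $P_* (Y_{x,y}) \cong PH^* (Y_{x,y})$.\\
(c) We have $Y_{y,y} = C_y$. The cohomology of a connected linear algebraic group is generated by classes
of degree $2d-1$ and weight $2d$, so $PH^* (C_y) = H^0 (C_y)$. By (b),
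$\dim \End (F_y) = |A_y| = \sum_\rho (\dim \rho)^2$. On the other hand
$F_y = \bigoplus_\rho \rho \otimes F_{y,\rho}$, and $F_{y,\rho}$ is nonzero on $\IC (y,\rho)$. Hence every
$\End (F_{y,\rho})$ has dimension one.
\end{proof}

By (b) and \eqref{eq:yoneda}, the group $\Phi$ acts on $PH^* (Y_{x,y})$ and on $Q_y$ through $A_y$.

\begin{thm}\label{thm:hom}
Let $(y,\rho)$ be relevant, and let $x \in V$ and $\rho' \in \Irr (A_x)$ be arbitrary.
\enuma{
\item $\dim \Hom_{\mathbb H}(E_{x,\rho'}, E_{y,\rho})$ is the multiplicity of $\rho' \otimes \rho^\vee$ in
$PH^* (Y_{x,y})$.
\item $\dim \Hom_{\mathbb H}(M_{x,\rho'}, E_{y,\rho})$ is the multiplicity of
$\IC (x,\rho'^\vee) \otimes \rho$ in $Q_y$.
}
\end{thm}
\begin{proof}
By Theorem \ref{thm:known}.c, $\mc S$ is the product of the subcategory generated by the summands of $K$
and a complementary subcategory. The functor $F_{y,\rho^\vee}$ is nonzero on $K$ by \eqref{eq:dual}, and
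indecomposable by Proposition \ref{prop:pres}.c. Hence it vanishes on the complement. It follows that
\[
\Hom (F_{y,\rho^\vee}, F') = \Hom_{\mc A} \big( F_{y,\rho^\vee}(K), F' (K) \big) =
\Hom_{\mc A} \big( E_{y,\rho}^*, F' (K) \big)
\]
for every $F'$. The left hand side is the multiplicity space of $\rho$ in $\Hom (F_y,F')$.

For (a), take $F' = F_{x,\rho'^\vee}$, so that $F' (K) = E_{x,\rho'}^*$, and apply Proposition
\ref{prop:pres}.b. For (b), take $F' = \Hom \big( \IC (x,\rho'^\vee), \bigoplus_i {}^p\! H^i (-) \big)$, so that
$F' (K) = M_{x,\rho'}^*$, and apply \eqref{eq:yoneda}. In both cases we conclude by dualizing and using
Theorem \ref{thm:known}.a.
\end{proof}

\section{Generic standard modules}
\label{sec:generic}

For a Borel subalgebra $\mf b \subset \mf g$ containing $\sigma$, let $\mc B_{\mf b}$ be its orbit under
$C^\circ = Z_{G^\circ}(\sigma)$. This is a copy of the flag variety of $C^\circ$. Put
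$\mc B_{\mf b,y} = \{ \mf b' \in \mc B_{\mf b} : y \in \mf b' \}$. We say that $y$ is \emph{good} in
$\mf g$ if the restriction map
\begin{equation}\label{eq:res}
H^* (\mc B_{\mf b}) \to H^* (\mc B_{\mf b,y})^{C^\circ \cap C_y}
\end{equation}
is surjective for every such $\mf b$.

\begin{prop}\label{prop:crit}
\enuma{
\item $\soc (E_{y,\triv}) \cong M_\gen$ if and only if $\Ad (C) y$ is connected and $y$ is good in $\mf g$.
\item $y$ is good in $\mf g$ if and only if its component in every simple factor of $\mf g'$ is good.
}
\end{prop}
\begin{proof}
(a) Let $e \in \mc A$ be the projection on one constant summand of $K$. Then $e M_\gen$ has dimension one,
and $e$ kills all other $M_{x,\rho}$. The module $N = E_{y,\triv}^* = H^* (\dot V_y)^{A_y}$ satisfies
$eN = H^* (i_y^* \C_V) = \C$. So $M_\gen$ occurs once in $N$, and $N / \mc A e N$ is the largest quotient in
which it does not occur. Hence $\soc (E_{y,\triv}) \cong M_\gen$ if and only if $N = \mc A e N$. Since
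$\mc A e = \Hom^* (\C_V,K) = H_C^* (\dot V)$, that means that
$H_C^* (\dot V) \to H^* (\dot V_y)^{A_y}$ is surjective.

The variety $\dot V$ is a disjoint union of varieties $C \times^{C^\circ} X_{\mf b}$, where
$X_{\mf b} \to \mc B_{\mf b}$ is the vector bundle with fibres $V \cap \mf b'$. Every $\mf b$ occurs, and
$H^*_{C^\circ}(X_{\mf b})$ surjects onto $H^* (\mc B_{\mf b})$. Let $y_1,\ldots,y_m$ represent the
$C^\circ$-orbits in $\Ad (C) y$. Our condition says that
\[
H^* (\mc B_{\mf b}) \to \bigoplus\nolimits_i H^* (\mc B_{\mf b,y_i})^{C^\circ \cap C_{y_i}}
\]
is surjective for all $\mf b$. For $\mf b \supset V$ all $\mc B_{\mf b,y_i}$ equal $\mc B_{\mf b}$, which forces
$m = 1$. For $m = 1$ the condition says that $y$ is good.\\
(b) The map $\mf b \mapsto \mf b \cap \mf g'$ identifies each pair $(\mc B_{\mf b}, \mc B_{\mf b,y})$ with its
counterpart for $\mf g'$, and every Borel subalgebra of $\mf g'$ containing $\sigma$ arises in this way.
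For $\mf g'$, the map \eqref{eq:res} is the tensor product of the analogous maps for the simple factors.
On each factor it is a nonzero isomorphism if we choose a Borel subalgebra that contains the degree one
part. The claim follows.
\end{proof}

In the rest of this section $G$ is connected. We develop a way to prove that $y$ is good, that is,
that $H^* (\dot V) \to H^* (\dot V_y)^{A_y}$ is surjective. Call a pointed variety $(T,t)$ over $(V,y)$
\emph{admissible} if $T \to V$ is a composition of pointed morphisms of the following two kinds:
\begin{itemize}
\item open immersions;
\item smooth projective morphisms with connected fibres.
\end{itemize}
Then $\dot V_T = T \times_V \dot V$ is smooth, and its fibre over $t$ is $\dot V_y$.

\begin{lem}\label{lem:adm}
The image of $PH^* (\dot V_T) \to H^* (\dot V_y)$ is the same for all admissible $(T,t)$.
\end{lem}
\begin{proof}
Consider one step $(T',t') \to (T,t)$. By pullback, the image for $T$ is contained in the image for $T'$.
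For an open immersion the two are equal by \eqref{eq:exact}.

Let $T' \to T$ be smooth and projective, with connected fibres of dimension $d$. Let $\theta$ be the first
Chern class of a relatively ample line bundle, and let $\pi : \dot V_{T'} \to \dot V_T$ be the projection.
For $c \in PH^k (\dot V_{T'})$ we have $\pi_* (c \, \theta^d) \in PH^k (\dot V_T)$. By base change, its
restriction to $\dot V_y$ is the integral over $T'_t$ of the restriction of $c \, \theta^d$ to
$T'_t \times \dot V_y$. Only the K\"unneth component of $c$ in $H^0 (T'_t) \otimes H^k (\dot V_y)$
contributes. As $T'_t$ is connected, the result is a positive multiple of $c |_{\{t'\} \times \dot V_y}$.
\end{proof}

For a cocharacter $\lambda$ of $C_y$, let $V^0$, $V^{>0}$ and $V^{\geq 0}$ be the sums of the
$\lambda$-weight spaces in $V$ with the indicated weights.

\begin{lem}\label{lem:good}
Suppose that the orbit $\mc O$ of $y$ under $L = Z_C (\lambda)$ is open in $V^0$. Suppose further that there
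are an admissible $x : (T,t) \to (V,y)$ and a morphism $g : T \to C$ such that $g(t) = 1$ and
$\Ad (g(s))^{-1} x(s) \in V^{\geq 0}$ for all $s \in T$. Then $y$ is good.
\end{lem}
\begin{proof}
The set $\Omega = \mc O + V^{>0}$ is open in $V^{\geq 0}$. After shrinking $T$ we get a morphism
\[
\psi : \dot V_T \to \dot V_\Omega, \qquad (s,v) \mapsto g(s)^{-1} v ,
\]
which is the identity on $\dot V_y$. Since $\lambda$ contracts $\Omega$ onto $\mc O$, the contraction
principle gives
\[
H_L^* (\dot V_\Omega) \cong H_L^* (\dot V_{\mc O}) = H^*_{L \cap C_y}(\dot V_y) .
\]
By Lemma \ref{lem:pure}.a this space is pure, and its image in $H^* (\dot V_y)$ contains
$H^* (\dot V_y)^{A_y}$. Forget the equivariance and pull back along $\psi$. We find that every
$A_y$-invariant class extends to $PH^* (\dot V_T)$. By Lemma \ref{lem:adm} it extends to $H^* (\dot V)$.
\end{proof}

\section{Classical types and type $G_2$}
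\label{sec:classical}

Let $G$ be $Sp(U)$ or $SO(U)$, and let $U = \bigoplus_j U_j$ be the grading by the (real) eigenvalues
of $\sigma$. Choose an $\mf{sl}_2$-triple $(y,h,f)$ as in Section \ref{sec:setup}. It commutes with
$\sigma - h/2$. Decomposing $U$ for their joint action, we obtain an orthogonal sum
\begin{equation}\label{eq:dec}
U = (\Delta_1 \oplus \Delta_1^\vee) \oplus \cdots \oplus (\Delta_k \oplus \Delta_k^\vee) \oplus U^{sd} .
\end{equation}
Here $\Delta_i = [p_i,q_i]$ and $\Delta_i^\vee = [-q_i,-p_i]$ are isotropic segments in duality, ordered so that
$p_1 + q_1 \geq \cdots \geq p_k + q_k > 0$, and $U^{sd}$ is a sum of self-dual segments. The segments
$[-c,c]$ with $c \in \Z_U$ can be taken nondegenerate, because their multiplicity spaces are orthogonal.
The centralizer of the triple in $C$ is a product of general linear groups and a group that acts only on
$U^{sd}$. Hence
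\begin{equation}\label{eq:comp}
\text{every component of $C_y$ has an element that is trivial on } (U^{sd})^\perp .
\end{equation}
For $x \in V$ and $2a \in \Z_{\geq 0}$, the form
\[
\beta_x (u,u') = \langle u, x^{2a} u' \rangle \qquad (u,u' \in U_{-a})
\]
is symmetric if $a \in \Z_U$ and alternating otherwise.

\begin{prop}\label{prop:suff}
If \textup{(I)} or \textup{(II)} holds, then $y$ is good. In type $A$ every $y$ is good.
\end{prop}
\begin{proof}
Let $\lambda$ act with weight $k+1-i$ on $\Delta_i$, with the opposite weight on $\Delta_i^\vee$, and trivially on
$U^{sd}$. The orbit of $y$ under $Z_C (\lambda)$ is open in $V^0$. For the part from $\Delta_i$ this is clear, and
for the part from $U^{sd}$ it follows from $\mf{sl}_2$-theory, because $\sigma = h/2$ there. The space
$V^{\geq 0}$ is the stabilizer in $V$ of the flag $N_i = \Delta_1 \oplus \cdots \oplus \Delta_i$.

We will construct admissible varieties $T_i$ and graded isotropic subbundles
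$\mc N_1 \subset \cdots \subset \mc N_i$ of $U \times T_i$. They will be stable under the tautological element
$x \in V$, and their fibres at the base point will be $N_1,\ldots,N_i$. This suffices. Indeed, in the
variety of graded isotropic flags, the component through $N_\bullet$ is $C/P$ for a parabolic subgroup $P$.
A Zariski-local section of $C \to C/P$ yields the map $g$ needed in Lemma \ref{lem:good}.

\emph{Assume} (I). Start with $T_0 = V$ and $\mc N_0 = 0$. Given $T_{i-1}$, consider the graded bundle
$\mc E = \mc N_{i-1}^\perp / \mc N_{i-1}$, with its form and its endomorphism $x$. Write $\Delta_i = [p,q]$ and let
$u_0 \in \Delta_i$ be a generator, of degree $p$. The map
\begin{equation}\label{eq:ker}
x^{q-p+1} : \mc E_p \to \mc E_{q+1}
\end{equation}
is surjective at the base point. For a remaining segment $[p',q']$ that contains $q+1$ satisfies
$p' + q' \leq p + q$, so it contains $p$. After shrinking $T_{i-1}$, the kernel $\mc K$ of \eqref{eq:ker} is a
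subbundle, whose fibre at the base point contains $u_0$.

Every $u \in \mc K$ with $x^{q-p} u \neq 0$ generates an $x$-stable subspace with the graded dimension of
$\Delta_i$. We have $\langle x^j u, x^l u \rangle = \pm \langle u, x^{j+l} u \rangle$, which vanishes unless
$j + l = -2p$. So this subspace is always isotropic if $\Delta_i$ is not an arc. If $\Delta_i$ is an arc, it is
isotropic precisely when $\beta_x (u,u) = 0$.

If $\Delta_i$ is not an arc, let $T_i$ be the open subset $x^{q-p} u \neq 0$ of the projective bundle
$\mathbb P (\mc K)$, with base point $[u_0]$.

If $\Delta_i = [-a,b]$ is an arc, (I) provides a nondegenerate segment $[-c,c] \subset U^{sd}$ with
$a \leq c \leq b$. Let $u_1 \in \Delta_i^\vee$ and $u_2 \in [-c,c]$ be nonzero vectors of degree $-a$. Both are killed by
$y^{a+b+1}$. The vectors $u_0,u_1$ span a hyperbolic plane for $\beta_y$, and $u_2$ is anisotropic and orthogonal
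to it. After shrinking $T_{i-1}$, the span of $u_0,u_1,u_2$ extends to a rank three subbundle
$\mc K' \subset \mc K$ on which $\beta_x$ is nondegenerate. The isotropic lines in $\mc K'$ form a smooth conic
bundle, whose fibres are connected. Let $T_i$ be its open subset $x^{q-p} u \neq 0$, with base point $[u_0]$.

In both cases we let $\mc N_i / \mc N_{i-1}$ be the subbundle generated by the tautological line.

\emph{Assume} (II). Then $\Lambda_0 = \bigoplus_i (\Delta_i)_0$ is Lagrangian in $U_0$, and only the arcs contribute
to it. Let $T_0$ be the product of $V$ and the component of the Lagrangian Grassmannian of $U_0$ through
$\Lambda_0$, with tautological bundle $\Lambda$. We proceed as above, with the additional requirement
$(\mc N_i)_0 \subset \Lambda$. Thus $\Lambda$ induces a Lagrangian subbundle $\overline \Lambda$ of $\mc E_0$.

For segments that are not arcs nothing changes. For an arc $\Delta_i = [-a,b]$ we replace \eqref{eq:ker} by
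\[
(x^{a+b+1}, x^a) : \mc E_{-a} \to \mc E_{b+1} \oplus \mc E_0 / \overline \Lambda .
\]
At the base point, $\mc E_0 / \overline \Lambda$ comes from the duals $[-b',a']$ of the remaining arcs. By (II)
we have $a \leq b'$ and $a' \leq b$, so each such dual contains $-a$ and does not contain $b+1$. Therefore these
duals map onto the second summand and to zero in the first. The other segments map onto the first summand,
as before. So the map is surjective near the base point. Its kernel $\mc K$ is a subbundle that contains
$u_0$ at the base point. On $\mc K$ we have $\beta_x (u,u) = \pm \langle x^a u, x^a u \rangle = 0$. Hence we can take
$T_i$ open in $\mathbb P (\mc K)$.

\emph{Type $A$.} Take $G = GL(U)$, order all segments by decreasing $p+q$, and use
$\mc E = U / \mc N_{i-1}$. There is no isotropy condition, so every $T_i$ is open in a projective bundle.
\end{proof}

\begin{prop}\label{prop:nec}
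If neither \textup{(I)} nor \textup{(II)} holds, then for some $\mf b$ the map \eqref{eq:res} is not surjective
in degree zero.
\end{prop}
\begin{proof}
Call an arc minimal if its range is minimal for inclusion. We distinguish two cases.
\begin{enumerate}[(1)]
\item $U$ is symplectic, or $y$ has a segment $[-c,c]$ with $c \in \Z$. We choose a minimal arc
$\Delta = [-a,b]$ that violates (I).
\item Otherwise every arc violates (I). Since (II) fails, two ranges are disjoint. We choose minimal arcs
$\Delta = [-a,b]$ and $\Delta' = [-a',b']$ with $b < a'$.
\end{enumerate}
Let $m$ and $m'$ be the multiplicities of $\Delta$ and $\Delta'$. Let $N \subset U$ be the sum of those
$\Delta_i^\vee$ in \eqref{eq:dec} for which $\Delta_i$ is not isomorphic to a chosen arc. We claim that
\begin{equation}\label{eq:rigid}
\text{every graded $y$-linear map } N \to U/N \text{ is zero.}
\end{equation}
A nonzero map $[p,q] \to [p',q']$ requires $p - p', q - q' \in \Z_{\geq 0}$. For $[p,q] \subset N$ this forces
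$p' + q' < 0$, so the target is the dual of a chosen arc, say $[-b,a]$. Then $a \leq q < -p \leq b$. So
$[-q,-p]$ is an arc whose range lies in that of $\Delta$. By minimality it is isomorphic to $\Delta$, contrary
to the definition of $N$. This proves \eqref{eq:rigid}. It follows that $N$ is fixed by $C_y$. It also follows
that the scheme of graded $y$-stable subspaces has zero tangent space at $N$, so $N$ is an isolated point of it.

Let $\mc F$ be the variety of graded isotropic flags $R_0 \subset R_1$ in case (1), and
$R_0 \subset R_1 \subset R_2$ in case (2), such that $R_0$, $R_1 / R_0$ and $R_2 / R_1$ have the graded dimensions of
$N$, $\Delta^m$ and $\Delta'^{m'}$. In case (1), $\mc F$ is connected. In case (2) the flags end with a Lagrangian in
the orthogonal space $U_0$, and $\mc F$ has two components. Let $\mc F_y$ be the subvariety of $y$-stable flags.
Those with $R_0 = N$ form an open, closed and $C_y$-stable subset $\mc F'_y$, which we now determine.

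We have $N^\perp / N = J \oplus J^\perp$ with $J = \Delta^m \oplus (\Delta^\vee)^m$. By our choices, a segment in $J^\perp$
with degrees in $\Z_U$ either contains $[-b-1,b+1]$ or has degrees strictly between $-a$ and $a$.
Let $R = R_1 / N$ be $y$-stable, with the graded dimension of $\Delta^m$. Since $R_{b+1} = 0$, the projection of $R$
to the segments of the first kind vanishes. Hence $R_{-a} \subset J_{-a}$, and $R_j = J_j$ for $a < j \leq b$.
As $y^{2a}$ is injective on $J_{-a}$, we also have $R_j = y^{a+j} R_{-a}$ for $|j| \leq a$. Thus $R \subset J$, and $R$
corresponds to an arbitrary $m$-dimensional subspace $R_{-a}$ of the $2m$-dimensional space $J_{-a}$.

The space $R$ is isotropic if and only if $R_{-a}$ is Lagrangian for the nondegenerate symmetric form $\beta_y$.
So the possible $R_1$ form a variety with two components. In case (2) we have $R_1^\perp / R_1 = J^\perp$, and the
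same argument applies to $R_2$. Consequently $\mc F'_y$ has two components in case (1) and four in case (2).
All its flags lie in $(U^{sd})^\perp$, so by \eqref{eq:comp} each component is $C_y$-stable.

In both cases $\mc F'_y$ has more components than $\mc F$. Hence $\mc F$ has a component $\mc F^\circ$, a single
$C$-orbit, such that $C_y$ is not transitive on $\pi_0 (\mc F^\circ \cap \mc F_y)$. The stabilizer in $\mf g$ of a
flag in $\mc F^\circ$ is a parabolic subalgebra $\mf q$ containing $\sigma$. Choose a Borel subalgebra
$\mf b \subset \mf q$, containing $\sigma$, such that $\sigma$ is dominant on the Levi factor of $\mf q$. Then
$\mf b \cap V = \mf q \cap V$, so $\mc B_{\mf b,y}$ maps $C_y$-equivariantly onto $\mc F^\circ \cap \mc F_y$. We conclude
that $\dim H^0 (\mc B_{\mf b,y})^{C_y} \geq 2$.
\end{proof}

\begin{lem}\label{lem:G2}
Let $\mf g = \mf g'$ be of type $G_2$. Then $y$ is good, except when $V$ is the space of binary cubics and $y$
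has exactly two distinct roots.
\end{lem}
\begin{proof}
Take $\sigma$ dominant. Since $\mf g = \mf g'$, the simple roots take values in $\{0,1\}$ on $\sigma$. If the two
values agree, then $V = 0$ or $\mc B_{\mf b}$ is a point, and $y$ is good.

Otherwise $\mc B_{\mf b} = \mathbb P^1$. Then \eqref{eq:res} is surjective unless $\mc B_{\mf b,y}$ is finite and consists
of several $C_y$-orbits. The space $V$ consists of binary forms of degree $d = 1$ or $d = 3$. As $\mf b$ varies,
$\mc B_{\mf b,y}$ runs through the sets of points where $y$ vanishes to order at least $j$, for
$0 \leq j \leq d+1$. The stabilizer of a cubic with three distinct roots permutes them transitively. So the only
failure occurs for a cubic with one simple and one double root.
\end{proof}

\section{Transfer to quasi-split $p$-adic groups}
\label{sec:padic}

Let $\omega$ be a generic unitary supercuspidal representation of a Levi subgroup $\mc M (F)$ of $\mc G (F)$.
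We use the following result from \cite[Theorems 6.1 and 6.7, Lemmas 6.2 and 6.8, Corollary 6.4]{Sol2}.

\begin{thm}\label{thm:red}
There is a group $G$ as in Section \ref{sec:setup} and an equivalence between
\begin{itemize}
\item the finite length $\mc G (F)$-representations whose irreducible subquotients have as cuspidal support a
twist of $\omega$ by a positive unramified character;
\item the finite dimensional $\mathbb H$-modules with real weights.
\end{itemize}
It respects parabolic induction, temperedness, genericity and standard representations. The Weyl group of
$G^\circ$ is generated by reflections in roots of the split centre of $\mc M$ in $\mr{Lie}(\mc G)$.
\end{thm}

Theorem \ref{thm:C} is the combination of Theorems \ref{thm:red}, \ref{thm:hom} and \ref{thm:known}.b.

\begin{proof}[Proof of Theorem \ref{thm:A}]
A generic standard representation has generic cuspidal support. By Theorem \ref{thm:red} it corresponds to some
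$E_{y,\rho}$ that contains $M_\gen$. As $A_y$ acts trivially on the stalk of $\C_V$, we have $\rho = \triv$. Now apply
Proposition \ref{prop:crit}, and treat the simple factors of $\mf g'$ with Propositions \ref{prop:suff} and
\ref{prop:nec} and Lemma \ref{lem:G2}.

It remains to justify the remark about $\mc G$. For a classical factor of $\mc G$, the roots in Theorem
\ref{thm:red} are proportional to vectors $e_i$ or $e_i \pm e_j$. For $G_2$ and for triality forms they span a space of
dimension at most two. In neither case can they generate a Weyl group of type $E$ or $F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:B}]
We may write $\omega = \bigotimes_\eta \eta^{\otimes e_\eta} \otimes \omega_0$, where the $\eta$ are pairwise neither
isomorphic nor dual, and $\omega_0$ is a generic supercuspidal representation of a group of the same kind as
$\mc G$. The Hecke algebra is described in \cite{Hei,AMS}. We can take $G = \prod_\eta G_\eta$, where
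$G_\eta = GL_{e_\eta}$ if $\eta$ is not self-dual. For self-dual $\eta$, the representation
$\eta |\det|^s \rtimes \omega_0$ reduces at $s = \frac12$, $1$ or $0$ \cite{Sha}. Accordingly $G_\eta$ is $Sp_{2e_\eta}$,
$SO_{2e_\eta + 1}$ or $O_{2e_\eta}$. The standard representation $U$ of $G_\eta$, graded by $\sigma$, is the multiplicity
space of the real twists of $\eta$ in the infinitesimal parameter. Further, $a \in \Z_U$ means that
$\eta \otimes S_{2a+1}$ has the same type as $\mc G^\vee$.

The equivalence respects induction and temperedness. Hence the segments of $y$ in $U$ are the $[p_i,q_i]$ with
$\eta_i \cong \eta$, their duals, and self-dual segments coming from $\tau$. A sum of self-dual segments is determined by
its graded dimension. So the latter are the $[-c,c]$ for the summands $\eta \otimes S_{2c+1}$ of $\phi_\tau$. Thus the
condition in the corollary is (I) for all self-dual $\eta$.

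Propositions \ref{prop:crit}, \ref{prop:suff} and \ref{prop:nec} settle the connected $G_\eta$, for which (II) cannot
hold. For $G_\eta = O_{2e_\eta}$, the orbit of $y$ is connected if and only if $U_0 = 0$ or $y$ has a segment $[-c,c]$ with
$c \in \Z$. In the first case there are no arcs, and in the second (II) fails. So in both cases the criterion is (I).
If the orbit is disconnected, then injectivity fails. So does (I), because $U_0 \neq 0$ forces $y$ to have an arc.
\end{proof}

\section{Two examples}
\label{sec:ex}

Let $G = Sp(U)$, where $U$ has the graded dimension of $\bigoplus_{i=1}^n [-a_i,a_i]$ with
$a_i = n - i + \frac12$. This describes Iwahori-spherical representations of split $SO_{n(n+1)+1}(F)$.

Identify $U_{-a_i}$ with the span of $e_1,\ldots,e_i$ in $U_{-1/2} = \C^n$. A symmetric $n \times n$ matrix $(x_{ij})$ defines
an element of $V$, which is the inclusion in degrees $< -\frac12$ and whose form $\beta$ on $U_{-1/2}$ is $(x_{ij})$. In this
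way $C \times^{B_n} \mr{Sym}_n$ is an open subset of $V$, where $B_n$ is the group of invertible upper triangular
matrices. The open orbit is given by the nonvanishing of the leading principal minors $d_1,\ldots,d_n$. It contains
the identity matrix $x$, and $A_x = \{\pm 1\}^n$. The relevant $M_{x,\rho'}$ are discrete series.

For an involution $w \in S_n$, let $y$ be its permutation matrix. Its segments are the $[-a_i,a_{w(i)}]$. The tangent space
of its $B_n$-orbit consists of the entries $(i,j)$ with $j \geq w(i)$ or $i \geq w(j)$. We obtain a slice $S$ by adding to
$y$ free entries $x_{ij} = x_{ji}$ in all positions with $j < w(i)$ and $i < w(j)$. It is contracted by the diagonal
cocharacter that scales $x_{ij}$ with weight $w(i) - i + w(j) - j$. For $\Phi$ we take the sign changes at the fixed
points of $w$. By the Cholesky decomposition,
\[
Y_{x,y} \cong \{ (s,z) \in S \times (\C^\times)^n : z_i^2 = d_i (s) \text{ for all } i \},
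\]
and $(t_1,\ldots,t_n) \in A_x$ multiplies $z_i$ by $t_1 \cdots t_i$.

\begin{ex}
Take $n = 5$ and $w = (14)(35)$. Then $E_{y,\triv}$ corresponds to the representation
\[
\delta (1; -\tfrac32,\tfrac92) \times \delta (1; -\tfrac12,\tfrac52) \rtimes \mr{St}_{SO_9 (F)}
\]
of $SO_{31}(F)$. On $S$ we have
\[
d_1 = x_{11}, \quad d_2 = x_{11} - x_{12}^2, \quad d_3 = d_2 x_{33} - x_{13}^2, \quad d_4 = -x_{33}, \quad d_5 = 1 .
\]
So $Y_{x,y}$ is given by $z_5 = \pm 1$ and
\[
(z_1 + x_{12})(z_1 - x_{12}) = z_2^2, \qquad
(z_3 + \sqrt{-1}\, x_{13})(z_3 - \sqrt{-1}\, x_{13}) = - z_2^2 z_4^2 .
\]
It has two components, both open in a four-dimensional torus, and $\Phi$ exchanges them. Hence
$PH^* (Y_{x,y})^\Phi = \C$. By Theorem \ref{thm:hom}.a, $M_\gen$ is the only $M_{x,\rho'}$ in the socle. But the arc
$[-\frac12,\frac52]$ violates (I), so the socle is reducible. Therefore this generic standard representation has an
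irreducible subrepresentation whose L-parameter differs from that of $\pi_\gen$.
\end{ex}

\begin{ex}
Take $n = 8$ and $w = (14)(26)(37)(58)$, so that $A_y$ is trivial. Up to signs, $d_1,\ldots,d_7$ are the principal minors of
a generic symmetric matrix on the index sets
\[
\{1\},\ \{1,2\},\ \{1,2,3\},\ \{2,3\},\ \{2,3,5\},\ \{3,5\},\ \{5\},
\]
and $d_8 = 1$. Let $Y'$ be the connected double cover $z_4^2 = d_4$ of $\{ s \in S : d_4 (s) \neq 0 \}$. It is the product of a
smooth affine quadric surface with $\C^\times \times \C^6$. So $H^2 (Y')$ is pure of dimension one. The deck transformation
acts on it by $-1$, because the quotient is open in an affine space.

For $i \leq 7$ with $i \neq 4$, the polynomial $d_i$ is irreducible and has degree one in $x_{11}$ or in $x_{55}$. These
variables do not occur in $d_4$, so $d_4$ is not a square in the function field of $\{d_i = 0\}$. Hence $\{d_i = 0\}$ is an
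irreducible principal divisor in $Y'$, and its class in $H^2 (Y')$ is zero. Removing these divisors is therefore injective
on $H^2$, and so is the pullback to the finite cover $Y_{x,y}$.

It follows that the character $\rho' (t) = t_1 t_2 t_3 t_4$ occurs in $PH^2 (Y_{x,y})$. It does not occur in $H^0 (Y_{x,y})$,
because $Y'$ is connected. By Theorem \ref{thm:hom}.a, the non-generic discrete series $M_{x,\rho'}$ embeds in $E_{y,\triv}$.
Thus the higher cohomology in Theorem \ref{thm:C} cannot be omitted.
\end{ex}

\end{document}
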